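# Connectivity of branching interlacements: optimal moment conditions, heavy tails and tree patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Procaccia and Zhang proved that, for geometric offspring, any two points of the branching interlacement on $\mathbb Z^d$ are joined by $\lceil d/4\rceil$ trajectories, and that this is sharp. Vanhaelewyn extended this to $k$ points under high moment assumptions. We show that the $k$-point formula holds in all dimensions if and only if the offspring law has all moments of order less than $k$. For offspring tails of index $\alpha\in(1,2)$ we find the exact answer for every $k$, and it grows only logarithmically in $d$. We also determine which finite trees can be used to join arbitrary prescribed trajectories.

## 1. Results

Fix $d\ge5$, a level $u>0$, and a centred finite-range step law $\theta$ whose support generates $\mathbb Z^d$. Fix an offspring variable $\xi$ with $E\xi=1$ and $P(\xi=1)<1$, and put $p_*=\sup\{p:E\xi^p<\infty\}$. Throughout we assume
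$$p_*>\frac d{d-2}.\tag{T}$$
This is automatic under finite variance. In an $\alpha$-stable domain of attraction it reads $d>2\alpha/(\alpha-1)$, the transience condition of Le Gall and Lin [LL]. For $d<2\alpha/(\alpha-1)$ the tree-indexed walk is recurrent [A].

The branching interlacement $\omega$ is a Poisson process of infinite tree-indexed walks, called trajectories (see [Z] and Section 2). Let $\mathcal I$ be the union of their ranges. Let $\mathcal G$ be the graph on the trajectories in which two are adjacent if their ranges meet. For $k\ge2$, let $N_k$ be the least $n$ such that any $k$ points of $\mathcal I$ are covered by a connected subset of $\mathcal G$ with at most $n$ elements. Put
$$n(k,d)=\max\Big\{k,\ 1+\Big\lceil\frac{(k-1)(d-4)}4\Big\rceil\Big\},\qquad\text{so that } n(2,d)=\lceil d/4\rceil .$$

### Previous results

Procaccia and Zhang [PZ] proved $N_2=\lceil d/4\rceil$ for geometric offspring and simple random walk steps. The best previous result is due to Vanhaelewyn [V], for the step laws considered here. He proved $N_2=n(2,d)$ when $E\xi^3<\infty$. For $k\ge3$ and $d\ge9$ he proved $N_k=n(k,d)$ when $\xi$ has a finite moment of order $2\lceil d(k-1)/4\rceil$. The corresponding results for ordinary random interlacements are in [PT, RS, LT].

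### New results

All conclusions hold almost surely.

**Theorem 1 (optimal moment condition).** Let $k\ge2$.

- (a) For every offspring law, $N_k\le n(k,d)$.
- (b) If $p_*\ge kd/(d+2k-4)$, then $N_k=n(k,d)$.
- (c) If $1<p_*<k$, then $N_k<n(k,d)$ for all sufficiently large $d$.

The threshold in (b) is at most $\min\{k,d/2\}$. Hence *$N_k=n(k,d)$ holds in all dimensions if and only if $E\xi^p<\infty$ for every $p<k$.* In particular, the Procaccia–Zhang formula holds in all dimensions exactly when $p_*\ge2$.

The next two theorems say what replaces the formula. For $1<\alpha\le2$ put
$$D_j=2\alpha\sum_{i=1}^j(\alpha-1)^{-i},\qquad \Delta_n=D_{\lfloor n/2\rfloor}+D_{\lceil n/2\rceil},\qquad N=\min\{n:\Delta_n\ge d\}.$$

**Theorem 2 (infinite variance).** Let $1<\alpha<2$, $P(\xi>n)\asymp n^{-\alpha}$ and $d>2\alpha/(\alpha-1)$. Then $N_2=N$, and for every $k\ge2$,
$$N_k=k\lfloor N/2\rfloor+\mathbf 1_{\{N\text{ odd}\}}.$$
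If $d\ne\Delta_N$, it suffices to assume $P(\xi>n)=n^{-\alpha+o(1)}$.

Thus $N_2=2\log d/\log\frac1{\alpha-1}+O(1)$. Adding dimensions as in [PZ] would instead predict $\lceil d/D_1\rceil$. For $\alpha=3/2$ the theorem gives:

| $d$ | 7–12 | 13–24 | 25–36 | 37–60 | 61–84 |
|---|---|---|---|---|---|
| $N_2$ | 2 | 3 | 4 | 5 | 6 |

**Theorem 3 (finite variance).** Suppose $E\xi^2<\infty$ and $p_*<\infty$, and put $\eta=(d-2-d/p_*)/4$. Then
$$\min\{n(k,d),\,1+k\eta\}\le N_k\le\min\{n(k,d),\,1+k\eta+k\}.$$

This determines $N_k$ up to an additive error of at most $k$. We do not determine the exact value when the two bounds differ.

The last theorem is new even for geometric offspring. Let $T$ be a finite tree whose set $\partial T$ of leaves (vertices of degree one) has $k\ge2$ elements. Call $T$ *ubiquitous* if every injection $\partial T\to\mathcal G$ extends to an injective graph homomorphism $T\to\mathcal G$.

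**Theorem 4 (tree patterns).** For every offspring law, $T$ is ubiquitous if
$$4|E(T')|\ge(d-4)\big(|\partial T\cap T'|-1\big)\quad\text{for every subtree }T'\text{ of }T.\tag{$*$}$$
If $p_*\ge kd/(d+2k-4)$ and $(*)$ fails, then $T$ is not ubiquitous.

The notion of ubiquity, and a criterion of this form, are due to Hutchcroft and Peres [HP] for the uniform spanning forest.

### Methods

The usual moment computations are unavailable here, since even expected local times may be infinite. For lower bounds we use a nonlinear potential estimate and truncated versions of tree diagrams like those in [LT, V]. For upper bounds we use size-biasing in the spirit of [LPP], and independent layers as in [RS]. The paths behind Theorem 2 climb through vertices with more and more children, an idea familiar from scale-free random graphs [CL].

## 2. The model and a basic estimate

Write $\langle x\rangle=1+|x|$. Let $B(x,r)$ be the closed Euclidean ball in $\mathbb Z^d$, and $B_r=B(0,r)$. For nonnegative functions put
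$$f\cdot\phi=\sum_xf(x)\phi(x),\qquad \phi(A)=\sum_{x\in A}\phi(x),\qquad G\phi(x)=\sum_y\langle x-y\rangle^{2-d}\phi(y).$$
Constants $c,C$, and those implicit in $\gtrsim$, may depend on the model and on fixed parameters such as $k$. They never depend on points or scales.

### Trees

In a spatial tree the children of each vertex are ordered from eldest to youngest, and each vertex $v$ has a position $S(v)\in\mathbb Z^d$. The local time $\ell(x)$ is the number of vertices at $x$. In *depth-first order*, a vertex precedes its descendants, and the subtree of an elder sibling precedes that of a younger one. In all trees below, the parent-to-child displacements are independent with law $\theta$.

Let $Q_z$ be the law of the branching random walk started at $z$ with offspring variable $\xi$. It is almost surely finite.

Let $P(\hat\xi=j)=jP(\xi=j)$. Under $P_x$, a distinguished vertex $o=v_0$ at $x$ has an infinite line of ancestors $v_1,v_2,\dots$, called the spine. For $i\ge1$, the number of children of $v_i$ is an independent copy of $\hat\xi$, and $v_{i-1}$ is a uniformly chosen one of them. All other vertices, including $o$, reproduce according to $\xi$. *Bush $0$* is the subtree of $o$. For $i\ge1$, *bush $i$* is the subtree of $v_i$ minus that of $v_{i-1}$.

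The process $X_i=S(v_i)$ is a random walk with the reversed step law. Its transition kernel and Green function satisfy the standard bounds [S, U]
$$p_n(x,y)\le Cn^{-d/2},\qquad g(x,y)\asymp\langle x-y\rangle^{2-d}.$$

Let $t_n$ be the subtree of $v_n$. Since $P(\hat\xi=j)/j=P(\xi=j)$, a finite spatial tree $t$ rooted at $z$, with a marked vertex $v$ of depth $n$ at $y$, satisfies $P_y((t_n,o)=(t,v))=Q_z(t)$. Hence
$$Q_z[\ell(y)F(t)]=\sum_{n\ge0}E_y[\mathbf 1_{\{X_n=z\}}F(t_n)],\qquad Q_z[\ell(y)]=g(y,z).\tag1$$

### The basic estimate

Put
$$\psi(t)=E[1\wedge t\hat\xi],\qquad \Psi\phi=G[\psi(G\phi)].$$
The function $\psi$ is continuous, concave and nondecreasing. It satisfies $\psi(t)\ge1\wedge t$, and $\psi(At)\le A\psi(t)$ for $A\ge1$. If $0<\beta\le1$ and $E\xi^{1+\beta}<\infty$, then $\psi(t)\le Ct^\beta$.

Let $b$ be the local time of a bush of index $i\ge1$ rooted at $z$. Given $\hat\xi$, the mean of $b\cdot\phi$ is at most $C\hat\xi\,G\phi(z)$. For bush $0$ the mean is at most $CG\phi(z)$. Using the subadditivity of $t\mapsto1\wedge t$ to sum along the spine, we get
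$$E[1\wedge b\cdot\phi]\le C\psi(G\phi(z)),\qquad E_x[1\wedge\ell\cdot\phi]\le C\,\Psi\phi(x).\tag2$$

For $r\ge1$, let $\operatorname{av}_{x,r}f$ be the average of $f$ over $B(x,r)$. Averaging the kernel and then splitting into dyadic shells gives
$$\operatorname{av}_{x,r}Gf\le C\sum_y\frac{f(y)}{(r+|x-y|)^{d-2}}\le C\sum_{j\ge0}(2^jr)^2\operatorname{av}_{x,2^jr}f.\tag3$$
Define $[f]_{x,s}=\sup_{r\ge1}r^s\operatorname{av}_{x,r}f$. Note that $f(x)\le C[f]_{x,s}$.

**Lemma 5.** If $0<\beta\le1$, $E\xi^{1+\beta}<\infty$ and $s>2+2/\beta$, then
$$[\Psi f]_{x,\beta(s-2)-2}\le C[f]_{x,s}^\beta .$$

*Proof.* By (3), $[Gf]_{x,t-2}\le C[f]_{x,t}$ for every $t>2$. Jensen's inequality then gives $[\psi(Gf)]_{x,\beta(s-2)}\le C[f]_{x,s}^\beta$. Apply the first bound again with $t=\beta(s-2)>2$. ∎

By (T) we may fix $\beta_0\in(\frac2{d-2},1]$ with $E\xi^{1+\beta_0}<\infty$. Take $2+2/\beta_0<s<d$. Then (2) and Lemma 5 give
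$$E_x[1\wedge\varepsilon\ell(y)]\le C(\varepsilon\langle x-y\rangle^{s-d})^{\beta_0}.$$
Letting $\varepsilon\to0$ shows that local times are almost surely finite. Taking $\varepsilon=1$ shows that $P_x(\ell(y)>0)\to0$ as $|x-y|\to\infty$.

### The intensity measure

We recall the construction, to make clear that it needs no variance. The measure $\mathbf P=\sum_xP_x$ satisfies
$$\mathbf P\Big[\sum_vF(w,o,v)\Big]=\mathbf P\Big[\sum_vF(w,v,o)\Big].$$
To see this, cut at the most recent common ancestor $a$ of the two vertices. On both sides a doubly marked finite tree $t$ below $a$ has weight $Q_{S(a)}(t)$. The remainder has the law of the part of a $P_{S(a)}$-tree outside bush $0$.

A *trajectory* is an infinite spatial tree as above, with finite local times and with the distinguished vertex forgotten. Enumerate $\mathbb Z^d$, and let $r(w)$ be the first vertex of $w$, in depth-first order, at the first site of its range. Let $\nu$ be the image of $\mathbf P(\,\cdot\,;o=r(w))$ on trajectories. The last identity gives
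$$\int\sum_{v\in w}F(w,v)\,\nu(dw)=\sum_xE_x[F(w,o)].\tag4$$

The interlacement $\omega$ is the Poisson process of intensity $u\nu$. Applying (4) to the first vertex in a finite set recovers the definition in [Z]. For geometric offspring this is the model of [PZ], up to a constant factor in $u$; see [Z].

Write $x\in w$ if $x$ is in the range of $w$. By (4), for $F\ge0$,
$$\int_{\{x\in w\}}F\,d\nu=E_x[F/\ell(x)]\le E_x[F].\tag5$$
So $\nu(x\in w)$ is a constant in $(0,1]$, while $\nu(x,y\in w)\to0$ as $|x-y|\to\infty$. Thus $\nu$ is $\sigma$-finite, and by Bonferroni's inequality its total mass is infinite.

### Two devices

**Colouring** (cf. [AYZ]). Give the trajectories independent uniform colours in $\{1,\dots,n\}$. The colour classes are independent Poisson processes of intensity $u\nu/n$. If some configuration of $n$ distinct trajectories exists, then with conditional probability at least $n^{-n}$ one exists with prescribed colours. So, at the cost of a constant factor, we may require the $n$ trajectories to come from $n$ independent processes.

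**Separation.** Suppose events $\mathcal E(x_1,\dots,x_k)$ have probability tending to $0$ as $\min_{i\ne j}|x_i-x_j|\to\infty$. Then almost surely $\mathcal E(x_1,\dots,x_k)$ fails for some $x_1,\dots,x_k\in\mathcal I$.

Indeed, since $\nu$ is infinite, a ball of radius $r$ meets $\mathcal I$ with probability tending to $1$ as $r\to\infty$. Take $k$ balls of radius $r$ and use a union bound over their points. First move the balls apart, and then let $r\to\infty$.

In particular, there are $k$ points of $\mathcal I$ no two of which lie on one trajectory. Hence $N_k\ge k$.

## 3. Lower bound for two points

**Proposition 6.** Let $1<\alpha\le2$ and $E\xi^\alpha<\infty$. If $\Delta_n<d$, then the probability that $x$ and $y$ are joined by a chain of at most $n$ trajectories is at most $C|x-y|^{-c}$.

*Proof.* Since $\Delta_n$ is increasing, it suffices to treat chains of exactly $n$ distinct trajectories. By colouring, we may require the $i$-th one to have colour $i$.

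Let $\Gamma_iA$ be the union of the ranges of the trajectories of colour $i$ that meet $A$. By subadditivity, (5) and (2),
$$E[1\wedge\phi(\Gamma_iA)]\le C\big(1\wedge(\Psi\phi)(A)\big).$$
Put $\beta=\alpha-1$. Then $D_1=2+2/\beta$ and $D_{j+1}=D_1+D_j/\beta$. So $s>D_{j+1}$ is equivalent to $\beta(s-2)-2>D_j$. Iterating the last display and Lemma 5 gives
$$E\big[1\wedge\phi(\Gamma_j\cdots\Gamma_1\{x\})\big]\le C\,\Psi^j\phi(x)\le C[\phi]_{x,s}^{\beta^j}\qquad(s>D_j).\tag6$$

Let $a=\lceil n/2\rceil$ and $b=\lfloor n/2\rfloor$. A chain forces the independent sets
$$A=\Gamma_a\cdots\Gamma_1\{x\},\qquad A'=\Gamma_{a+1}\cdots\Gamma_n\{y\}$$
to meet. Choose $D_b<s'<s<d-D_a$, and put $\phi(z)=\langle z-x\rangle^{-s}$. Then
$$[\mathbf 1_{A'}]_{x,d-s}\le C\sup_{r\ge1}r^{-s}|A'\cap B(x,r)|\le C\phi(A').$$
So (6) gives $P(A\cap A'\ne\emptyset\mid A')\le C(1\wedge\phi(A'))^{\beta^a}$.

Since $s<d$, we have $\operatorname{av}_{y,r}\phi\le C(r+|x-y|)^{-s}$, and therefore $[\phi]_{y,s'}\le C|x-y|^{s'-s}$. Jensen's inequality and (6), applied to $A'$, now give
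$$P(A\cap A'\ne\emptyset)\le C|x-y|^{-(s-s')\beta^n}.\qquad∎$$

## 4. Lower bound for $k$ points

In this section $p\ge2$ and $E\xi^p<\infty$. Put $H=d/p$ and
$$\chi(m)=\big(m(H-2)-(d-4)\big)_+ .$$
This function is convex and vanishes on $[0,2]$. Hence
$$\sum_i\chi(m_i)\le\chi(m)\quad\text{whenever}\quad\sum_i(m_i-2)_+\le(m-2)_+.\tag7$$
Directly from the definition,
$$(m-p)_+H\le\chi(m)+2(m-2)\qquad(m\ge2).\tag8$$

Let $\tau$ be a tree with leaves $1,\dots,k$ and $n\ge1$ interior vertices. Say that $\tau$ *joins* $x_1,\dots,x_k$ if distinct trajectories can be assigned to its interior vertices so that adjacent ones meet, and the one adjacent to leaf $i$ contains $x_i$.

**Proposition 7.** If $4(n-1)<(k-1)(d-4)-\chi(k)$, then the probability that $\tau$ joins $x_1,\dots,x_k$ tends to $0$ as $L=\min_{i\ne j}|x_i-x_j|\to\infty$.

*Proof.* **Step 1: truncation.** Let $\mathbf x=\{x_1,\dots,x_k\}$, and write $\langle z,Y\rangle=1+\operatorname{dist}(z,Y)$. Call a spatial tree *tame* if each vertex at $z$ has at most $M\langle z,\mathbf x\rangle^H$ children. By (4),
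$$\nu(\text{not tame})\le\sum_zP(\xi>M\langle z,\mathbf x\rangle^H)\le CM^{-p}E\xi^p,$$
uniformly in $\mathbf x$. So we may fix $M$ and use only tame trajectories. Constants may now depend on $M$.

**Step 2: decay exponents.** Let $\emptyset\neq Y\subseteq\mathbf x$. A nonnegative function $f$, depending on $\mathbf x$, has *order $s$ at $Y$* if for every $s'<s$ we have $f(z)\le C\langle z,Y\rangle^{-s'}$ uniformly in $\mathbf x$. A bounded function has every nonpositive order. We use three rules.

- **(R1)** If bounded functions $f_i$ have orders $s_i$ at $Y_i$, and $t\ge0$, then $\langle z,\mathbf x\rangle^t\prod_if_i(z)$ has order $\sum s_i-t$ at $\bigcup Y_i$.
- **(R2)** If $f$ has order $s\le d$ at $Y$, then $1\wedge Gf$ has order $s-2$ at $Y$.
- **(R3)** In (R1), suppose that the $Y_i$ are disjoint, each $s_i\le d$, and $\sum s_i-t>d$. Then the sum of the product over $z$ tends to $0$ as $L\to\infty$.

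Rule (R1) is immediate. Rule (R2) follows from $G\langle\cdot\rangle^{-s'}\le C\langle\cdot\rangle^{2-s'}$ for $2<s'<d$. In (R3) at least two of the $s_i$ are positive, and each $z$ is at distance at least $L/2$ from one of the two corresponding sets. Giving up a small power $\delta$ gains a factor $CL^{-\delta}$ and leaves a uniformly summable function.

**Step 3: one trajectory.** Let $\phi_1,\dots,\phi_j:\mathbb Z^d\to[0,1]$ have orders $s_i+4\le d$ at disjoint sets $Y_i$. For $I\subseteq[j]=\{1,\dots,j\}$, put $s_I=\sum_{i\in I}s_i$ and $e_I=s_I-\chi(|I|)$. The order of a function indexed by $I$ will refer to the set $\bigcup_{i\in I}Y_i$. Let
$$F=\mathbf 1_{\rm tame}\prod_{i=1}^j(1\wedge\ell\cdot\phi_i).$$
We claim the following.

- (i) If $e_I>d-4$ for some $I$, then $\int F\,d\nu\to0$.
- (ii) Otherwise, $z\mapsto E_z[F]$ has order $s_{[j]}-\chi(j+1)$.

Give each vertex $v$ the mark $i$ with probability $\phi_i(S(v))$, independently over $v$ and $i$. Say that a tree *contains* $I$ if it is tame and carries every mark in $I$. Given the unmarked tree, it contains $[j]$ with probability at least $2^{-j}F$.

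Let $q_I(z)=Q_z(\text{contains }I)$. Let $r_I(z)$ be the $Q_z$-probability that the tree contains $I$ but the subtree of no child of the root does. A tree containing a nonempty $I$ has a minimal subtree containing $I$. So (1) and (4) give
$$q_I\le CGr_I,\qquad \nu(\text{contains }I)\le\sum_zr_I(z).\tag9$$

Clearly $r_{\{i\}}\le\phi_i$. Put $\bar q_J(z)=\sum_e\theta(e)q_J(z+e)$, with $\phi_i(z)$ added when $J=\{i\}$.

For $|I|\ge2$, choose one vertex carrying each mark. Group the marks according to the child of the root whose subtree holds the chosen vertex, with marks at the root forming singletons. On the event defining $r_I$, this gives a partition $\pi$ of $I$ with at least two blocks. A union bound and the inequality $E[(1+\xi)^m;\xi\le A]\le CA^{(m-p)_+}$ for $A\ge1$ yield
$$r_I(z)\le C\sum_{|\pi|\ge2}\langle z,\mathbf x\rangle^{(|\pi|-p)_+H}\prod_{J\in\pi}\bar q_J(z).\tag{10}$$

Suppose $\bar q_J$ has order $e_J+2$ for all nonempty $J\subsetneq I$. By (R1), (8) and (7), a term of (10) with $m$ blocks has order
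$$s_I+2m-\sum_{J\in\pi}\chi(|J|)-(m-p)_+H\ \ge\ e_I+4 .$$
If $e_I\le d-4$, then (9) and (R2) show that $q_I$ and $\bar q_I$ have order $e_I+2$. The same holds for singletons, which starts the induction.

Now let $I$ be minimal with $e_I>d-4$. Then $|I|\ge2$, and (R3) gives $\sum_zr_I(z)\to0$. By (9), this proves (i).

For (ii), let $q_J^{\rm sp}(z)$ be the probability that a bush of index at least $1$, rooted at $z$, contains $J$. The argument for (10) applies with two changes: one-block partitions are allowed, and size-biasing changes the exponent to $(|\pi|+1-p)_+H$. By (7) and (8), $q_J^{\rm sp}$ has order $s_J+2-\chi(|J|+1)$.

Let $U_I(z)$ be the $P_z$-probability that the bushes of index at least $1$ are tame and together carry all marks in $I$. Set $U_\emptyset=q_\emptyset=1$. Decomposing at the first such bush that carries a mark in $I$ gives
$$U_I\le C\sum_{\emptyset\ne J\subseteq I}G\big(q_J^{\rm sp}\,U_{I\setminus J}\big).$$
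We show by induction that $U_I$ has order $s_I-\chi(|I|+1)$. By (7) and the induction hypothesis, each product above has order $s_I+2-\chi(|I|+1)\le d$, so (R2) applies.

Finally, $P_z(\text{contains }I)\le\sum_{J\subseteq I}q_J(z)U_{I\setminus J}(z)$. By (7) this also has order $s_I-\chi(|I|+1)$, which proves (ii).

**Step 4: the network.** Root $\tau$ at an interior vertex, and use one colour for each interior vertex. For a leaf $i$ put $A_i=\{x_i\}$. For an interior vertex $a$, let $A_a$ be the union of the ranges of the tame trajectories of colour $a$ that meet $A_b$ for every child $b$ of $a$. It suffices to show that $P(A_a\ne\emptyset)\to0$ for some $a$.

Put $\phi_a(z)=P(z\in A_a)$. The sets $A_b$ at the children of $a$ are independent of each other and of colour $a$. So, with $F$ built from the functions $\phi_b$,
$$P(A_a\neq\emptyset)\le u\int F\,d\nu,\qquad \phi_a(z)\le uE_z[F].$$
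Put $c_i=d$ at leaves and $c_a=\sum_b(c_b-4)-\chi(\deg a)$ at interior vertices.

Apply Step 3 from the leaves towards the root. If case (i) ever occurs, we are done. Otherwise $\phi_a$ has order $c_a\le d-4$ at each non-root interior vertex, and $c_{\rm root}\le d-4$ as well. But $\tau$ has $n+k-1$ edges, and $\sum_a(\deg a-2)=k-2$ over its interior vertices. So (7) gives
$$c_{\rm root}\ge kd-4(n+k-1)-\chi(k)>d-4,$$
a contradiction. ∎

Any connected family covering $x_1,\dots,x_k$ yields such a tree $\tau$: take a spanning tree, attach the $k$ points as leaves, and prune. Separation therefore gives
$$4(N_k-1)\ge(k-1)(d-4)-\chi(k)=\min\{(k-1)(d-4),\ k(d-2-d/p)\}.\tag{11}$$

## 5. A zero–one law

Call a measurable function of the ranges of finitely many trajectories *asymptotic* if it is unchanged when each range is modified by a finite set.

**Lemma 8.** An asymptotic function of $n$ trajectories is almost surely constant under $P_{x_1}\otimes\dots\otimes P_{x_n}$. The constant does not depend on the $x_i$, and the function equals it $\nu^{\otimes n}$-almost everywhere.

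*Proof.* The pairs consisting of $X_i-X_{i-1}$ and bush $i$ translated by $-X_i$ are i.i.d. for $i\ge1$. Bushes are finite, so a finite permutation of these pairs changes the range by a finite set. The Hewitt–Savage law, applied jointly to the $n$ trees, gives the first claim.

Conditioning on the first step of a spine shows that the constant is unchanged when $x_i$ moves by a possible step. These steps generate $\mathbb Z^d$. The last claim follows from (5). ∎

**Lemma 9.** Place independent $P_0$-trajectories at the leaves of $T$, independently of $\omega$. Let $\mathcal E_R$ be the event that distinct trajectories of $\omega$ can be placed at the interior vertices so that the trajectories at adjacent vertices meet outside $B_R$. If $\limsup_{R\to\infty}P(\mathcal E_R)>0$, then $T$ is almost surely ubiquitous.

*Proof.* Let $\mathbf w$ denote the trajectories at the leaves, and let $f(\mathbf w;\omega)$ be the indicator of the decreasing intersection $\bigcap_R\mathcal E_R$. Fix $\mathbf w$. The Fock space identity of Last and Penrose [LP, Theorem 1.1], valid for any square-integrable function of a Poisson process with $\sigma$-finite intensity, states that
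$$\operatorname{Var}f(\mathbf w;\omega)=\sum_{n\ge1}\frac{u^n}{n!}\int f_n^2\,d\nu^{\otimes n},$$
where
$$f_n(y_1,\dots,y_n)=\sum_{J\subseteq[n]}(-1)^{n-|J|}\,Ef\Big(\mathbf w;\omega+\sum_{j\in J}\delta_{y_j}\Big).$$
Each $f_n$ is asymptotic, hence almost everywhere constant. It is square integrable and $\nu$ is infinite, so the constant is $0$. Thus $Ef(\mathbf w;\omega)\in\{0,1\}$.

This expectation is itself an asymptotic function of $\mathbf w$. By Lemma 8 and the hypothesis, it equals $1$ for $\nu^{\otimes k}$-almost every $\mathbf w$. By the multivariate Mecke formula, almost surely $f(\mathbf w;\omega-\sum_i\delta_{w_i})=1$ for every $k$-tuple $\mathbf w$ of distinct trajectories of $\omega$. ∎

Lemma 8 also gives a dichotomy. One possibility is that almost every pair of trajectories has infinite intersection. Then $\mathcal G$ is an infinite complete graph, and every $T$ is ubiquitous. The other possibility is
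$$\ell\cdot\ell'<\infty\qquad P_0\otimes P_0\text{-almost surely}.\tag{F}$$
**When proving ubiquity we may therefore assume (F).** We do so in Sections 6 and 7.

## 6. Estimates at one scale

### Good scales

Since $\psi$ need not be regularly varying, we select scales at which it behaves well. Fix $\gamma\in(\frac2{d-2},\beta_0)$, so that $\psi(t)/t^\gamma\to0$ as $t\to0$.

Given $R_0>1$, choose $t_0$ with $\psi(t_0)=R_0^{-2}$. Let $1/\kappa$ maximise $\psi(t)/t^\gamma$ on $(0,t_0]$, and define $R$ by $\psi(1/\kappa)=R^{-2}$. We call $(R,\kappa)$ a *good pair*. It satisfies $R\ge R_0$ and
$$\psi(\varepsilon/\kappa)\le\varepsilon^\gamma R^{-2}\quad(0\le\varepsilon\le1),\qquad R^2\le\kappa\le CR^{2/\beta_0}\le CR^{d-2}.\tag{12}$$
Maximality also gives $R^{-2}\kappa^\gamma\ge R_0^{-2}t_0^{-\gamma}\ge R_0^{-2+2\gamma}$. Under finite variance we have $\kappa\le CR^2$. Therefore
$$R^{1-\gamma/\beta_0}\le CR_0\ \text{ in general},\qquad R\le CR_0\ \text{ if }E\xi^2<\infty.\tag{13}$$

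From now on $(R,\kappa)$ is a good pair with $R$ large, and $\Lambda=B_{3R}\setminus B_{2R}$.

**Lemma 10.** Let $0<\varepsilon\le1$. Then $\Psi\phi(x)\le C\varepsilon^\gamma$ in each of the following cases.

- (a) $\phi\le\varepsilon(\kappa R^2)^{-1}\mathbf 1_{B_{3R}}$, and $x$ is arbitrary.
- (b) $\phi$ is supported in $\Lambda$, $\|\phi\|_1\le\varepsilon R^{d-2}/\kappa$, and $x\in B_R$.

*Proof.* In both cases the first inequality in (3) gives $\operatorname{av}_{x,r}G\phi\le C\varepsilon\kappa^{-1}(1+r/R)^{2-d}$. By (3), Jensen's inequality and (12),
$$\Psi\phi(x)\le C\sum_{r=1,2,4,\dots}r^2\psi(\operatorname{av}_{x,r}G\phi)\le C\varepsilon^\gamma\sum_{r=1,2,4,\dots}(r/R)^2(1+r/R)^{-\gamma(d-2)}.$$
The last sum is bounded because $\gamma(d-2)>2$. ∎

### Clouds

A *$K$-cloud* is a family of $K$ independent branching random walks with laws $Q_{z_1},\dots,Q_{z_K}$, where $z_1,\dots,z_K\in B_R$ are arbitrary.

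**Lemma 11.** Let $K,K'\ge\kappa$ and $\rho=KK'R^{4-d}$. Let $L,L'$ be the local times, restricted to $\Lambda$, of a $K$-cloud and an independent $K'$-cloud. There are constants $c,M$ such that
$$P\big(L\cdot L'>0,\ \|L\|_1\le MKR^2\big)\ge c\,(1\wedge\rho).$$

*Proof.* Let $Z=L\cdot L'$. By (1), $EZ\asymp\rho$. Let $\hat P$ be the law biased by $Z$. The probability in question is at least
$$\frac{EZ}{M(1+\rho)}\,\hat P\big(Z\le M(1+\rho),\ \|L\|_1\le MKR^2\big).\tag{14}$$
So it suffices to bound the last factor below.

The law $\hat P$ is a mixture over a site $y\in\Lambda$ and one tree from each cloud, and we fix these choices. The two clouds are then independent. Each chosen tree is biased by its local time at $y$, and the other trees are unchanged. Below, "tight" means uniformly in all these data and in $R,K,K'$.

By (1), the chosen tree started from $z$ consists of a path $X_0=y,\dots,X_\sigma=z$ carrying independent bushes $0,\dots,\sigma$. On $\{\sigma\ge j\}$, the law of the path and its bushes up to index $j$ has density $g(X_j,z)/g(y,z)$ with respect to $P_y$. Put $j_0=\lceil R^2\rceil$. Since $|y-z|\asymp R$,
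$$\sum_{j\ge0}\hat P(\sigma\ge j,X_j=x)=\frac{g(y,x)g(x,z)}{g(y,z)}\le C\big(g(y,x)+g(x,z)\big),\tag{15}$$
$$\sum_{j>j_0}\hat P(\sigma\ge j,X_j=x)=\sum_{j>j_0}\frac{p_j(y,x)g(x,z)}{g(y,z)}\le Cg(x,z).\tag{16}$$

Write $L=U+V+W$. Here $U$ comes from the bushes of index at most $j_0$ in the chosen tree, $V$ from its later bushes, and $W$ from the other $K-1$ trees. Write $L'=U'+V'+W'$ in the same way. Then
$$Z\le U\cdot U'+(V+W)\cdot L'+L\cdot(V'+W').$$

*Total masses.* By (2), (15) and Lemma 10(a), $\|U+V\|_1/(\kappa R^2)$ is tight. Also $E\|W\|_1\le CKR^2$. Hence $\|L\|_1/(KR^2)$ is tight, and so is $\|L'\|_1/(K'R^2)$.

*The last two terms.* Condition on $L'$. The mean of $W\cdot L'$ is at most $CKR^{2-d}\|L'\|_1$. By (2), (16) and Lemma 10(b),
$$\hat P\big(V\cdot L'\ge\varepsilon^{-1}\kappa R^{2-d}\|L'\|_1\ \big|\ L'\big)\le C\varepsilon^\gamma .$$
Hence $(V+W)\cdot L'/\rho$ is tight. By symmetry, so is $L\cdot(V'+W')/\rho$.

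*The first term.* By (F) and Chebyshev's inequality, there is a constant $A$ such that, with $P_y\otimes P_y$-probability at least $1/2$, we have $\ell\cdot\ell'\le A$ and both spines are within $AR$ of $y$ at time $j_0$. For such spine positions the two densities at index $j_0$ are bounded below. Hence $\hat P(U\cdot U'\le A)\ge c$.

These three facts show that the last factor in (14) is at least $c/2$ when $M$ is large. ∎

**Lemma 12.** Let $K,K'\ge\kappa$. Take one $K$-cloud and $n\ge1$ $K'$-clouds, all independent, and put $m=n\,(1\wedge KK'R^{4-d})$. With probability at least $c(1\wedge m)$, at least $cm$ of the $K'$-clouds meet the $K$-cloud in $\Lambda$.

*Proof.* Let $L$ be the local time of the $K$-cloud in $\Lambda$. Given $L$, the number of clouds meeting it in $\Lambda$ is a sum of independent indicators. Call its conditional mean $Y$. By (1),
$$Y\le n\big(1\wedge CK'R^{2-d}\|L\|_1\big).$$
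Thus $Y\mathbf 1_{\{\|L\|_1\le MKR^2\}}$ is at most $Cm$. By Lemma 11 its mean is at least $cm$. So $Y\ge cm/2$ with probability bounded below. Given $L$, the Paley–Zygmund inequality shows that the sum is at least $Y/2$ with probability at least $Y/(4+4Y)$. ∎

### Finding clouds in the interlacement

For a vertex $v$, let $\Sigma(v)$ be the set of vertices located in $B_R$ that are younger siblings of $v$ or of an ancestor of $v$. A trajectory is a *$K$-source* if some vertex $v$ located in $B_R$ has $|\Sigma(v)|\ge K$. Take the first such $v$ in depth-first order, and call the first $K$ elements of $\Sigma(v)$ the *seeds*. Let $\lambda(K)<\infty$ be the $\nu$-measure of the set of $K$-sources.

**Lemma 13.**

- (a) Under the normalised restriction of $\nu$ to $K$-sources, given the positions of the seeds, their subtrees form a $K$-cloud. The same holds under $P_0$ given $|\Sigma(o)|\ge K$, if we take $v=o$.
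- (b) For each constant $A$, if $K\le A\kappa$ then $P_0(|\Sigma(o)|\ge K)\ge c_A$ and $\lambda(K)\ge c_AR^{d-2}/\kappa$.
- (c) If $K\ge\kappa$, then $\lambda(K)\ge cR^dP(\xi>K)$.

*Proof.* (a) Under $P_x$, delete the strict descendants of the vertices of $\Sigma(o)$. Given what remains, the subtrees of these vertices are independent branching random walks. This proves the statement for $P_0$.

By (4), the restriction of $\nu$ to $K$-sources is the image of
$$\sum_{x\in B_R}P_x(\,\cdot\,;\ o\text{ is the selected vertex}).$$
The event here depends only on $o$, the vertices preceding $o$, and the children of those preceding vertices. None of these was deleted, so the statement for $\nu$ follows.

(b) The numbers $\zeta_i$ of younger siblings of $v_{i-1}$ are i.i.d. and independent of the spine walk. Given $\hat\xi\ge2$, we have $\zeta\ge\hat\xi/4$ with probability at least $1/2$. Since $P(\hat\xi\ge2)>0$, this gives $E[1\wedge\zeta/\kappa]\ge c\psi(1/\kappa)$. Hence $Ee^{-\zeta/\kappa}\le1-cR^{-2}$, and
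$$P\Big(\sum_{i\le j}\zeta_i<A\kappa\Big)\le e^A(1-cR^{-2})^j\le\tfrac12$$
for $j=\lceil A'R^2\rceil$ with $A'$ a large constant.

By the invariance principle, a spine started in $B_{R/2}$ stays in $B_{3R/4}$ for $j$ steps with probability bounded below. So $P_x(|\Sigma(o)|\ge K)\ge c_A$ for all $x\in B_{R/2}$.

By (2) and Lemma 10(a), $P_x(\ell(B_R)\ge M\kappa R^2)\le CM^{-\gamma}$. Taking $M$ large and using (4),
$$\lambda(K)\ge\sum_{x\in B_{R/2}}E_x\Big[\frac{\mathbf 1_{\{|\Sigma(o)|\ge K\}}}{\ell(B_R)}\Big]\gtrsim\frac{R^{d-2}}\kappa .$$

(c) For $K\ge\kappa$, (12) gives
$$K\,P(\xi>K)\le P(\hat\xi>K)\le\psi(1/K)\le(\kappa/K)^\gamma R^{-2}.\tag{17}$$
So (b) covers the range $K\le A\kappa$ for any fixed $A$. It remains to treat large $K/\kappa$.

Call a vertex a *hub* if it lies in $B_{R/2}$ and has more than $K$ children. The eldest child of a hub shows that the trajectory is a $K$-source. A trajectory has at most one hub from which all its other hubs descend. So by (4),
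$$\lambda(K)\ge P(\xi>K)\sum_{x\in B_{R/2}}P_x(\text{no hub outside bush }0).$$

The expected number of hubs among $v_1,v_2,\dots$ is at most $CR^2P(\hat\xi>K)\le C(\kappa/K)^\gamma$.

For the other hubs, put $\phi=P(\xi>K)\mathbf 1_{B_R}$. A $Q_z$-tree has at most $CG\phi(z)$ hubs on average. So the proof of (2) bounds the probability of a hub off the spine by $C\Psi\phi(x)$. By (17) and Lemma 10(a), this is at most $C(\kappa/K)^\gamma$. Both bounds are below $1/4$ when $K/\kappa$ is large. ∎

## 7. Constructions

**Proposition 14.** Let $T$ have $k$ leaves, and root it at any vertex. Suppose that, along a sequence of good pairs with $R\to\infty$, we are given integers $K_a\ge\kappa$ for $a\in T$, with $K_a\le C\kappa$ at the leaves. Put $n_a=1$ at leaves and $n_a=\lambda(kK_a)$ at interior vertices. Define recursively
$$m_a=n_a\prod_{b\text{ child of }a}\big(1\wedge m_bK_bK_aR^{4-d}\big).\tag{18}$$
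If $m_a\gtrsim1$ for every $a$, then $T$ is almost surely ubiquitous.

*Proof.* We verify the hypothesis of Lemma 9. Use one colour for each interior vertex $a$, and let the *candidates* for $a$ be the $kK_a$-sources of that colour. Their number is Poisson with mean of order $n_a\ge m_a\gtrsim1$. At a leaf $a$, the given $P_0$-trajectory is the only candidate, provided that $|\Sigma(o)|\ge kK_a$. By Lemma 13(b), with probability bounded below every vertex $a$ has at least $\max\{1,cn_a\}$ candidates.

Condition on the numbers of candidates and the positions of their seeds. Split the seeds of each candidate for $a$ into $k$ groups of size $K_a$. By Lemma 13(a), these groups generate independent clouds. Since $\deg a\le k$, each candidate can reserve a separate cloud for each edge at $a$.

Process the edges towards the root. The edge from $a$ to a child $b$ is processed after all edges below $b$, as follows. Take the clouds reserved for this edge by the surviving candidates for $b$, and merge them into one cloud. Discard each candidate for $a$ whose reserved cloud misses the merged cloud in $\Lambda$.

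Each step uses clouds that have not been examined before, so Lemma 12 applies. Every partial product in (18) is at least $m_a\gtrsim1$. By induction, with conditional probability bounded below at each step, the number of survivors is positive and at least a constant times the corresponding partial product.

Finally, choose a survivor at the root and descend, choosing at each child a survivor that meets the one chosen at its parent. All these meetings occur in $\Lambda$, which is outside $B_R$. ∎

### 7.1 Ordinary trajectories

**Lemma 15.** If $(*)$ holds, then $T$ is ubiquitous.

*Proof.* Root $T$ and define
$$s_a=(d-4)\mathbf 1_{\{a\in\partial T\}}+\sum_{b\text{ child of }a}(s_b-4)_+ .$$
By induction, $s_a$ is the maximum of $(d-4)|\partial T\cap T'|-4|E(T')|$ over the subtrees $T'$ whose vertex closest to the root is $a$. So $(*)$ says exactly that $s_a\le d-4$ for all $a$.

Take every $K_a=\lceil\kappa\rceil$, and put $\vartheta=\kappa/R^2\ge1$. We prove by induction that
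$$\vartheta m_a\gtrsim R^{d-4-s_a}\qquad\text{and}\qquad m_a\gtrsim1.\tag{19}$$
By Lemma 13(b) and (12), $n_a\gtrsim1$ for all $a$, and $\vartheta n_a\gtrsim R^{d-4}$ at interior vertices. For a child $b$, the induction hypothesis gives
$$m_bK_bK_aR^{4-d}\gtrsim\vartheta R^{4-s_b}.$$
So the factor of $b$ in (18) is $\gtrsim R^{-(s_b-4)_+}$. This proves the first bound in (19).

If all the factors equal $1$, then $m_a=n_a\gtrsim1$. Otherwise some factor is $\gtrsim\vartheta R^{-(s_b-4)_+}$, and then $m_a\gtrsim R^{d-4-s_a}\ge1$. Proposition 14 now applies. ∎

### 7.2 One large hub

**Lemma 16.** Let $q>p_*$. Put $h=(1-\gamma/\beta_0)d/q$ in general, or $h=d/q$ if $E\xi^2<\infty$. If $j\ge1$ is an integer with $4j\ge d-2-h$, then $N_k\le1+kj$.

*Proof.* We have $P(\xi>n)\ge n^{-q}$ for infinitely many $n$. For such $n$, take a good pair starting from $R_0=n^{q/d}$. Then $R^dP(\xi>n)\ge1$, and $n\gtrsim R^h$ by (13).

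Let $T$ consist of a root with $k$ arms of $j$ vertices each. Use $\lceil\kappa\rceil$ on the arms and $K=\max\{\lceil\kappa\rceil,\lfloor n/k\rfloor\}$ at the root. Lemma 13 gives $\lambda(kK)\gtrsim1$.

The bounds (19) hold along the arms. A neighbour $b$ of the root has $s_b=(d-4j)_+$, so
$$m_bK_bKR^{4-d}\gtrsim R^{2+h-(d-4j)_+}\ge1 .$$
By Proposition 14, $T$ is ubiquitous.

Any $k$ points of $\mathcal I$ are covered by $k$ distinct trajectories, after adding arbitrary ones if necessary. So $N_k$ is at most the number of vertices of any ubiquitous tree with $k$ leaves. ∎

### 7.3 A hierarchy of hubs

**Lemma 17.** Let $1<\alpha<2$, $d>D_1$, and $P(\xi>n)\ge cn^{-\alpha}$ for all $n\ge1$. Then $N_k\le k\lfloor N/2\rfloor+\mathbf 1_{\{N\text{ odd}\}}$.

*Proof.* Put $\beta=\alpha-1$, $r=\lfloor N/2\rfloor\ge1$ and $h_j=D_j-2$. Then
$$h_1=2/\beta,\qquad \beta h_{j+1}=h_j+4,\qquad \Delta_{2j-1}=\alpha h_j,\qquad \Delta_{2j}=2h_j+4 .$$
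Since $\Delta_{2r-1}<d$, we have $h_j<d/\alpha$ for $j\le r$.

For $2/\beta\le h\le d/\alpha$, let $K(h)=\lceil\max\{\kappa,R^h\}\rceil$. Then
$$\lambda(kK(h))\gtrsim1,\qquad K(h)\,\lambda(kK(h))\gtrsim R^{d-\beta h}.\tag{20}$$
If $R^h\ge\kappa$, this follows from Lemma 13(c). Otherwise it follows from Lemma 13(b), (12) and $\beta h\ge2$.

Also $R^{-2}=\psi(1/\kappa)\ge\kappa P(\xi\ge\kappa)\gtrsim\kappa^{-\beta}$. So $K(h_1)\le C\kappa$, as is required at leaves.

Take $k$ arms of $r$ vertices each, numbered from the leaf, and use $K(h_j)$ at the $j$-th vertex. Along an arm we have $m_1=1$. By (18) and (20), inductively,
$$m_{j+1}\gtrsim\min\{1,\ R^{h_j}R^{d-\beta h_{j+1}}R^{4-d}\}=1 .$$

*Case $N=2r+1$.* Join the ends of the arms to a new root, and use $K(d/\alpha)$ there. Since $\alpha h_{r+1}=\Delta_N\ge d$,
$$K(h_r)K(d/\alpha)R^{4-d}\ge R^{\beta(h_{r+1}-d/\alpha)}\ge1 .$$
So $m_{\rm root}\gtrsim1$. Proposition 14 gives a ubiquitous tree with $k$ leaves and $kr+1$ vertices.

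*Case $N=2r$.* Take the end of the first arm as the root, and join the ends of the other arms to it. The additional factors at the root are $\gtrsim1$, because
$$K(h_r)^2R^{4-d}\ge R^{\Delta_N-d}\ge1 .$$
For $r\ge2$ this gives a ubiquitous tree with $k$ leaves and $kr$ vertices. For $r=1$, apply the construction with two arms. It shows that any two trajectories meet, so $N_k\le k$. ∎

## 8. Proofs of the theorems

Put $p_0=kd/(d+2k-4)$. For $k=2$ we have $p_0=2$. For $k\ge3$ we have $p_0>2$, and $\chi(k)\to0$ as $p\uparrow p_0$. So if $k\ge3$ and $p_*\ge p_0$, we can apply Section 4 with a value of $p$ for which $\chi(k)<1$.

**Proof of Theorem 4.** Sufficiency is Lemma 15. Suppose now that $p_*\ge p_0$ and that $(*)$ fails.

If $k=2$, then $T$ is a path with $n$ vertices, where $4n<d$. As $\alpha\uparrow2$ we have $\Delta_n\to4n$. So Proposition 6 and separation give two points of $\mathcal I$ that are not joined by $n$ or fewer trajectories. Hence $T$ is not ubiquitous.

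If $k\ge3$, take a minimal subtree $T'$ violating $(*)$. It has $k'\ge2$ leaves, and they all lie in $\partial T$. Attach a new leaf to each of them. This gives a tree $\tau$ with $|E(T')|+1$ interior vertices. Since $\chi(k')\le\chi(k)<1$ and both sides of $(*)$ are integers, Proposition 7 applies to $\tau$.

By separation, there are $k$ points of $\mathcal I$, no two on one trajectory, such that $\tau$ does not join the relevant $k'$ of them. Choose a trajectory through each point. This gives an injection $\partial T\to\mathcal G$ that does not extend. ∎

**Proof of Theorem 1.** (a) If $d\le8$, a single edge satisfies $(*)$. Then $\mathcal G$ is complete and $N_k\le k$.

Let $d\ge9$ and $m=\lceil(k-1)(d-8)/4\rceil$. Take a path $a_0,\dots,a_m$ rooted at $a_m$. For $j=1,\dots,k-1$, attach a leaf to $a_{\lceil j(d-8)/4\rceil}$. The resulting tree has $k$ leaves and $k+m=n(k,d)$ vertices.

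The number of leaves attached to $a_1,\dots,a_i$ is $j_i=\min\{k-1,\lfloor4i/(d-8)\rfloor\}$. In the notation of Lemma 15, induction on $i$ gives
$$s_{a_i}=d-4-4i+j_i(d-8).$$
Indeed, this quantity lies in $(4,d-4]$ for $i<m$, so the positive parts in the recursion can be dropped. For $i=m$ it is at most $d-4$. Hence $(*)$ holds, and Lemma 15 proves (a).

(b) For $k=2$, use Proposition 6 with $\alpha$ close to $2$, and separation. For $k\ge3$, use (11) with $\chi(k)<1$, together with $N_k\ge k$.

(c) Fix $q\in(p_*,k)$, and fix $\beta_0$ independently of $d$. For large $d$ we may take $\gamma=3/d$. Lemma 16 then gives
$$N_k\le\frac k4\Big(1-\frac1q\Big)d+O(1).$$
On the other hand, $n(k,d)=(k-1)d/4+O(1)$, and $k(1-1/q)<k-1$. ∎

**Proof of Theorem 2.** The upper bound is Lemma 17. Under the weaker tail assumption, apply that lemma with an index slightly larger than $\alpha$. This does not change $N$ when $d\ne\Delta_N$.

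For the lower bound, the strict inequality $\Delta_{N-1}<d$ persists for an index slightly smaller than $\alpha$. By Proposition 6 and separation, there are $x_1,\dots,x_k\in\mathcal I$ no two of which are joined by fewer than $N$ trajectories.

Take a connected family covering these points, and choose members $w_i\ni x_i$. In the graph induced on the family, the $w_i$ are at mutual distance at least $N-1$. Put $r=\lfloor N/2\rfloor$. The balls of radius $r-1$ around the $w_i$ are disjoint, and by connectedness each has at least $r$ elements. If $N$ is odd, no edge joins two of these balls, so the family has at least one more element. ∎

**Proof of Theorem 3.** For the lower bound, use $N_k\ge k$ and (11), letting $p\uparrow p_*$ or taking $p=2$ when $p_*=2$.

For the upper bound, use Theorem 1(a) and Lemma 16 with $h=d/q$. When $q>p_*$ is close enough to $p_*$, the integer $j=\lfloor\eta\rfloor+1$ satisfies $4j\ge d-2-d/q$. ∎
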